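# Set systems with the fewest disjoint pairs: the Ahlswede–Katona theorem for hypergraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 1980 Ahlswede asked for the minimum number of disjoint pairs in a family of $m$ $k$-subsets of $[n]$. We answer this exactly, for every $m$, whenever $n\ge Ck$ with $C$ an absolute constant. An initial segment of the lexicographic or the colexicographic order is always optimal, and the transition occurs at density $\frac12+O(k/n)$. This proves the Bollobás–Leader conjecture for $n\ge Ck$, a range that is best possible up to the value of $C$. The main tool is a sharp bound on the mean deviation from the median of a sum of i.i.d. random variables.

## 1. Introduction

For $\mathcal F\subseteq\binom{[n]}k$, let $\operatorname{dp}(\mathcal F)$ be the number of unordered disjoint pairs in $\mathcal F$. Let $\operatorname{dp}(n,k,m)$ be its minimum over families of size $m$.

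Ahlswede [1] asked for this function. It is the supersaturation problem for the Erdős–Ko–Rado theorem. It also underlies the problem of most probably intersecting families [11]: as Das and Sudakov [7] observe, for small sampling probabilities such families must minimise $\operatorname{dp}$.

Write $\mathcal L(m)$ and $\mathcal C(m)$ for the first $m$ members of $\binom{[n]}k$ in the lexicographic and colexicographic orders. The following was known.

- Ahlswede and Katona [2] solved the case $k=2$. One of $\mathcal L(m),\mathcal C(m)$ is optimal: the former if $m<\frac12\binom n2-\frac n2$, and the latter if $m>\frac12\binom n2+\frac n2$.
- Bollobás and Leader [5] conjectured that some *$\ell$-ball* is always optimal. This is a family lying between $\{F:|F\cap[r]|\ge\ell\}$ and $\{F:|F\cap[r+1]|\ge\ell\}$ for some $r$. The segment $\mathcal L(m)$ is a $1$-ball and $\mathcal C(m)$ is a $k$-ball.
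- For $m\le\binom nk-\binom{n-r}k$, Das, Gan and Sudakov [6] proved that $\mathcal L(m)$ is optimal if $n>108k^2r(k+r)$. Balogh, Das, Liu, Sharifzadeh and Tran [4] proved the same if $n\ge Ck^2r^3$. Frankl, Kohayakawa and Rödl [9] obtained asymptotic results.
- The authors of [4] disproved the Bollobás–Leader conjecture with an example having $n=3k-1$. They asked whether small lexicographic segments remain optimal when $k>\sqrt n$.

The exact theorems of [4, 6] require $k=O(\sqrt n)$. They apply only to densities $O(n^{-1/2})$ and, by complementation, $1-O(n^{-1/2})$. We remove both restrictions.

**Theorem 1.** *There is an absolute constant $C$ such that, for all $n\ge Ck$ and $0\le m\le\binom nk$,*
$$\operatorname{dp}(n,k,m)=\min\{\operatorname{dp}(\mathcal L(m)),\operatorname{dp}(\mathcal C(m))\}.$$
*With $\alpha=m/\binom nk$, the family $\mathcal L(m)$ is optimal if $\alpha\le\frac12-Ck/n$, and $\mathcal C(m)$ is optimal if $\alpha\ge\frac12+Ck/n$.*

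In particular, $\mathcal L(m)$ is optimal for $m\le\binom nk-\binom{n-r}k$ as soon as $n\ge 2k(r+C)$. By the example in [4], a condition of the form $n\ge Ck$ is necessary. Our constant comes from a compactness argument and is not explicit.

The central step is the following inequality.

**Theorem 2.** *Let $S$ be a sum of $k\ge3$ i.i.d. random variables of finite variance. Then*
$$\Big(\min_t\mathbb E|S-t|\Big)^2\le k(2^{1/k}-1)\operatorname{Var}S .$$
*If $S$ is infinitely divisible, this holds with the constant $\ln2$. Equality holds exactly for affine images of $\mathrm{Bin}(k,1-2^{-1/k})$ and of $\mathrm{Poisson}(\ln 2)$, respectively.*

Related mean–variance problems for i.i.d. sums are studied in [12]. Zeng [14] recently used a different probability inequality to solve the isoperimetric problem for Johnson graphs asymptotically.

Section 2 proves Theorem 2. Sections 3 and 4 show that no shifted family close to $\mathcal L(m)$ does better than $\mathcal L(m)$ at densities near $\frac12$. Section 5 combines these results and reduces all other densities to this case.

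## 2. Proof of Theorem 2

The notation of this section is local to it, apart from $s_k$, $w_k$, $\mathcal S_k$ and $\Psi$.

Put $s_k=2^{1/k}-1$ and $w_k=ks_k$, with $s_\infty=0$ and $w_\infty=\ln2$. Since $2s/(2+s)\le\ln(1+s)\le s$, for $3\le k\le\infty$ we have
$$0\le s_k<0.26,\qquad \ln 2\le w_k\le(1+s_k/2)\ln2. \tag{1}$$
Let $\mathcal S_k$ be the class of centred sums of $k$ i.i.d. variables of finite variance. Let $\mathcal S_\infty$ be the class of centred infinitely divisible variables of finite variance. Define the translation-invariant functional
$$\Psi(S)=2\min_t\mathbb E|S-t|-\operatorname{Var}S .$$

**Proposition 3.** *For $3\le k\le\infty$, the maximum of $\Psi$ on $\mathcal S_k$ is $w_k$. Up to sign, it is attained only when the summands take the two values $1,-s_k$ (for $k<\infty$), or when $S$ is a centred $\mathrm{Poisson}(\ln2)$ variable (for $k=\infty$).*

Theorem 2 follows by applying this to all multiples of $S-\mathbb ES$.

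The listed variables have variance $w_k$ and take their least value $-w_k$ with probability $\frac12$. Hence they have $\Psi=w_k$.

A maximising sequence has bounded variance, so it is tight and uniformly integrable. The same holds for its summands when $k<\infty$. Variance is lower semicontinuous, and weak limits preserve infinite divisibility. So a maximiser $S$ exists, and we fix an arbitrary one. Optimality under scaling gives
$$W:=\operatorname{Var}S=\min_t\mathbb E|S-t|=\Psi(S)\ge w_k .$$

### 2.1 First-order conditions

We treat finite and infinite $k$ together.

- If $k<\infty$, write $S=X+S'$, where $X$ is the first summand. Put $\nu=k\operatorname{Law}(X)$ and $\Sigma=\operatorname{supp}\nu$.
- If $k=\infty$, put $X=0$ and $S'=S$. Let $\nu$ be the Lévy measure, $g$ the variance of the Gaussian part, and $\Sigma=\{0\}\cup\operatorname{supp}\nu$.

**Lemma 4.** *There is a median $t$ of $S$ such that $Y=t-S'$ has the following properties. The function $2\mathbb E|x-Y|-x^2$ is constant on $\Sigma$, and for $x,x'\in\Sigma$,*
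$$\mathbb P(Y<x)=\mathbb P(Y\le x)=\frac{1+x}2,\qquad \mathbb E[Y\mid x<Y<x']=\frac{x+x'}2\quad(x<x'). \tag{2}$$

*Proof.* Put $\phi_t(x)=\mathbb E|x+S'-t|$. Consider the convex set of compactly supported finite signed measures $\eta$ of total mass zero with $\nu+\eta\ge0$. When $k=\infty$, the last condition is imposed only off $0$.

For $0<\varepsilon\le1$, let $S_\varepsilon$ have law $((\nu+\varepsilon\eta)/k)^{*k}$ if $k<\infty$, and $\operatorname{Law}(S)*\exp^*(\varepsilon\eta)$ if $k=\infty$. After centring, $S_\varepsilon$ lies in $\mathcal S_k$. Uniformly in $t$,
$$2\mathbb E|S_\varepsilon-t|-\operatorname{Var}S_\varepsilon=2\mathbb E|S-t|-W+\varepsilon\int(2\phi_t(x)-x^2)\,d\eta+O(\varepsilon^2).$$
Take $t$ to be a median of $S_\varepsilon$ and let $\varepsilon\to0$. This shows that, for each $\eta$, the integral is nonpositive for some median $t$ of $S$.

The integral is convex in $t$ on the interval of medians. Indeed, the negative part of $\eta$ is carried by $\Sigma$. For $x\in\Sigma$ we have $\operatorname{supp}(x+S')\subseteq\operatorname{supp}S$, so $\phi_t(x)$ is affine in $t$ on that interval.

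By the minimax theorem [13], one median $t$ works for all $\eta$. Moving mass from near a point of $\Sigma$ to an arbitrary point shows that $2\phi_t(x)-x^2$ attains its global maximum at every point of $\Sigma$.

The convex function $\phi_t$ is therefore differentiable at each $x\in\Sigma$, with $\phi_t'(x)=x$. This is the first part of (2). The second follows from
$$\int_x^{x'}\big(2\mathbb P(Y\le z)-1-z\big)\,dz=0. \qquad\blacksquare$$

Thus $\Sigma\subseteq[-1,1]$, $\mathbb P(S<t)=\mathbb P(S>t)=\frac12$, and $\mathbb E[S;S>t]=W/2$.

Changing the sign of $S$ if necessary, assume $y:=\max\Sigma\ge-\min\Sigma$. A Gaussian has $\Psi\le2/\pi<\ln2$, so $y>0$. Put
$$s=\frac Wk,\qquad \mu=-t,\qquad u=\frac{\mathbb ES^3}W,\qquad H=\frac12\Big(y+\frac sy\Big),\qquad u_y=y-\frac sy .$$
A *gap* is a bounded component of $\mathbb R\setminus\Sigma$. We have
$$y\ge\sqrt s,\qquad |u|\le u_y,\qquad\text{every gap has length at most }2H. \tag{3}$$
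For $k=\infty$ these are clear. For $k<\infty$, the second follows from $\mathbb E(y\mp X)(X\pm s/y)^2\ge0$. A gap not containing $0$ has length at most $y$. For a gap $(-b,a)\ni0$, the inequality $\mathbb E(X-a)(X+b)\ge0$ gives $ab\le s$, and so $a+b\le y+ab/y\le2H$.

We use the following standard covariance identity; see [3] for $k=\infty$. If $F$ is Lipschitz and $G(x)=\mathbb EF(x+S')$, then
$$\operatorname{Cov}(S,F(S))=\mathcal DG:=\begin{cases}k\operatorname{Cov}(X,G(X)),&k<\infty,\\ gG'(0)+\int x\,(G(x)-G(0))\,d\nu,&k=\infty.\end{cases} \tag{4}$$
It also holds for $F=\mathbf 1_{(t,\infty)}$ if $k<\infty$ or $g>0$. In the remaining case it holds for this $F$ with "$\ge$", by Fatou's lemma applied to nondecreasing Lipschitz approximations.

If $g>0$, then (2), (4) and $\mathbb E[S;S>t]=W/2$ show that $Y$ has density $\frac12$ at $0$.

### 2.2 Two inequalities

**Lemma 5.** *For every real $\zeta$,*
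$$W\Big(1-W+\mu-\frac u2\Big)\ge2\zeta y(W-\mu-H)-\zeta^2y(1-y)+(1-y)s+\frac s4(u_y-u). \tag{5}$$

*Proof.* Let $R=(t-S)_+=(Y-X)_+$ and $A=\{S<t\}$. Then $c:=\mathbb E[R\mid A]=W-\mu$.

By Lemma 4, $\mathbb E(Y-x)_+=\text{const}-x/2+x^2/4$ on $\Sigma$. So (4) gives $\mathbb E[SR]=-W/2+Wu/4$. Since $SR=tR-R^2$,
$$\operatorname{Var}(R\mid A)=W(1-c-u/2),$$
which is the left side of (5).

Split $A$ into $A_0=\{X<Y<y\}$ and $A_1=\{Y>y\}$. These have conditional probabilities $y$ and $1-y$. By (2) and Jensen's inequality,
$$\mathbb E[R\mid A_0]=\frac{\mathbb E(y-X)^2}{2y}=H,\qquad y\operatorname{Var}(R\mid A_0)\ge\frac{\mathbb E(y-X)^3}4-yH^2=\frac s4(u_y-u).$$
By independence, the conditional variance of $R$ on $A_1$ is at least $s$. Hence
$$\operatorname{Var}(R-\zeta\mathbf 1_{A_1}\mid A)\ge(1-y)s+\frac s4(u_y-u).$$
Expand the left side, using $\operatorname{Cov}(R,\mathbf 1_{A_1}\mid A)=y(c-H)$. ∎

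The second inequality is in the spirit of the Margulis–Russo formula. Let $\xi$ be a standard exponential variable. For $\theta>0$ put
$$K(\theta)=\ln\mathbb Ee^{-\theta S},\qquad \Phi_{\mu,H}(\theta)=\frac{He^{\mu\theta}}{\sinh H\theta}.$$
The function $K$ increases from $0$ to $\infty$.

**Lemma 6.** *We have $\mathbb E\,\Phi_{\mu,H}(K^{-1}(\xi))\le1$. The same holds for $-S$, with $-\mu$ in place of $\mu$ and the same $H$.*

*Proof.* Let $\mathbb P_\theta$ be the measure tilted by $e^{-\theta S}$. Tilting preserves the i.i.d. or infinitely divisible structure, as well as $\Sigma$ and $g$. Let $\mathcal D_\theta$ be the corresponding operator in (4), and put $G(x)=\mathbb P_\theta(Y<x)$.

By (2), the law of $Y$ restricted to $\Sigma$ is half of Lebesgue measure. On each gap it has the same mass and barycentre as half of Lebesgue measure. Jensen's inequality on the gaps, together with (3), gives
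$$G(x')-G(x)\ge\lambda\,(e^{\theta x'}-e^{\theta x})\quad(x<x'\text{ in }\Sigma),\qquad \lambda=\frac{H}{2\sinh(H\theta)\,\mathbb Ee^{\theta Y}} .$$
If $g>0$, then also $G'(0)\ge\lambda\theta$. Therefore
$$-\frac d{d\theta}\mathbb P_\theta(S>t)=\operatorname{Cov}_\theta(S,\mathbf 1_{S>t})\ge\lambda\,\mathcal D_\theta(e^{\theta x})=\frac{\lambda K'(\theta)}{\mathbb Ee^{-\theta X}}=\frac12\Phi_{\mu,H}(\theta)K'(\theta)e^{-K(\theta)} .$$
Integrate over $\theta>0$ and use $\mathbb P(S>t)=\frac12$. The argument applies equally to $-S$. ∎

### 2.3 Reduction to a few parameters

Let $\Lambda=\sqrt{W/w_k}\ge1$. **From now on, all parameters refer to $S/\Lambda$.** Thus $W=w_k$, $s=s_k$ and $y\le1/\Lambda$.

Statement (3) is unchanged. Lemma 6 remains true, because its left side is divided by $\Lambda$.

Inequality (5) also remains true. To see this, write the original inequality, with $\Lambda\zeta$ in place of $\zeta$, in terms of the new parameters, and divide by $\Lambda^3$. The left side minus the right side equals
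$$(W-s)/\Lambda-\Lambda(W+\zeta y)^2$$
plus terms not involving $\Lambda$. This does not decrease when $\Lambda$ is replaced by $1$.

For real $u$ put
$$h=h(u)=\sqrt{u^2/4+s},\qquad N_u(\theta)=\int_0^\theta e^{-uz/2}\,\frac{\sinh hz}h\,dz .$$
Let $K_u=k\ln(1+sN_u)$ if $k<\infty$, and $K_u=WN_u$ if $k=\infty$. Expressions at $h=0$ are read as limits. For our value of $u$, (3) gives $h\le H$.

We claim that $K\ge K_u$.

- For $k<\infty$, we have $1+sN_u=\mathbb Ee^{-\theta X_u}$, where $X_u$ is the centred variable with values $u/2\pm h$. It has the same first three moments as $X$. The cubic Hermite interpolant of $e^{-\theta x}$ at these two values lies below $e^{-\theta x}$, which proves the claim.
- For $k=\infty$, apply Jensen's inequality to the convex function $(e^{-\theta x}-1+\theta x)/x^2$ and the probability measure $(g\delta_0+x^2\nu)/W$.

Consequently
$$K^{-1}(\xi)\le\theta_u:=K_u^{-1}(\xi). \tag{6}$$

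Let $L(z)=\coth z-1/z$. The function $L(z)/z=\sum_{j\ge1}2/(z^2+\pi^2j^2)$ is decreasing, so $L'\le L/z$. Since $L'=1-L^2-2L/z$, we get
$$L(z)/z\ge(1-L(z)^2)/3. \tag{7}$$
Differentiation in $\theta$ verifies that $\partial_uN_u=-e^{-u\theta/2}(h\theta\cosh h\theta-\sinh h\theta)/(2h^3)$. Hence
$$\partial_u\theta_u=\frac{\theta_u^2}2\cdot\frac{L(h\theta_u)}{h\theta_u}>0. \tag{8}$$

### 2.4 The support extends close to 1

**Lemma 7.** $y>0.8-0.45s$.

*Proof.* From $\sinh z\le ze^{z^2/6}$ we get $\Phi_{\mu,H}(\theta)\ge\mu+1/\theta-H^2\theta/6$. This bound is decreasing in $\theta$. Apply Lemma 6 and (6) to $S$ and to $-S$, and add:
$$2\ge\mathbb E\Big[\frac1{\theta_u}+\frac1{\theta_{-u}}\Big]-\frac{H^2}6\,\mathbb E[\theta_u+\theta_{-u}]. \tag{9}$$

By (8) and the monotonicity of $L(z)/z$, the sum $1/\theta_u+1/\theta_{-u}$ is smallest at $u=0$. For finite $k$ we have $\theta_0=s^{-1/2}\operatorname{arcosh}(e^{\xi/k})$. Also
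$$\operatorname{arcosh}(e^x)=\int_0^x\frac{e^{z/2}\,dz}{\sqrt{2\sinh z}}\le\sqrt{2x}\sum_{j\ge0}\frac{(x/2)^j}{j!\,(2j+1)}\le\sqrt{2x}\sum_{j\ge0}(x/6)^j .$$
Thus $1/\theta_0\ge\sqrt{W/(2\xi)}\,(1-\xi/(6k))$, which also holds for $k=\infty$. So the first expectation in (9) is at least $\sqrt{2\pi W}\,(1-\frac1{12k})$.

For finite $k$, let $a,b$ be the two probabilities of $X_u$, so that $4h^2ab=s$. A beta integral gives
$$\mathbb E[\theta_u+\theta_{-u}]=\int_{\mathbb R}(\mathbb Ee^{-\theta X_u})^{-k}\,d\theta=\frac{\Gamma(ka)\Gamma(kb)}{2h\,a^{ka}b^{kb}\,\Gamma(k)}\le\sqrt{\frac{2\pi}W}\exp\frac{4h^2-s}{12W}.$$
The last step is Stirling's formula, whose logarithmic remainder is $\frac1{12x}$ minus a positive decreasing function. The bound for $k=\infty$ follows by Fatou's lemma.

Put $x=1/k=s/W\in[0,\frac13]$. Since $h\le H$, (9) yields
$$1\le\sqrt{\frac2{\pi W}}+\frac x{12}+\frac{H^2}{6W}\exp\frac{4H^2-s}{12W}. \tag{10}$$
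Suppose $y\le0.8-0.45s$. The function $y+s/y$ increases for $y\ge\sqrt s$, so $2H\le0.8+1.015s$ and $4H^2\le0.64+1.9s$. Also $W\ge2^{x/2}\ln2$. The right side of (10) is therefore at most
$$\sqrt{\frac2{\pi\ln2}}\;2^{-x/4}+\frac x{12}+\frac{\psi(x)}{24}\,e^{(\psi(x)-x)/12},\qquad \psi(x)=\frac{0.64}{\ln2}\,2^{-x/2}+1.9x .$$
This function is convex, because $\psi$ and $\psi-x$ are positive, increasing and convex. At $x=0$ it is less than $0.95836+0.04156<1$. At $x=\frac13$ it is less than $0.9046+0.0278+0.0667<1$. This contradicts (10). ∎

### 2.5 Completion of the proof

The parameters of the claimed extremiser are
$$u_0=1-s,\qquad H_0=\frac{1+s}2,\qquad \mu_0=W-H_0 .$$
For these, $\Phi_{\mu_0,H_0}K_{u_0}'e^{-K_{u_0}}$ is the derivative of $e^{W\theta-K_{u_0}(\theta)}$, which increases from $1$ to $2$. Hence
$$\mathbb E\,\Phi_{\mu_0,H_0}(\theta_{u_0})=1. \tag{11}$$

Put
$$d=u_0-u,\qquad \delta=H_0-H=\frac{(1-y)(y-s)}{2y},\qquad q=\frac{1-y}{1+y}.$$
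All three are nonnegative.

If $d=0$, then $u=u_y=u_0$, so $y=1$ and $\Lambda=1$. For finite $k$ this gives $\mathbb E(1-X)(X+s)^2=0$. For $k=\infty$ it gives $g=0$ and $\nu=W\delta_1$. In both cases Proposition 3 follows. So suppose $d>0$. We shall contradict Lemma 6.

*A lower bound on $\mu$.* Take $\zeta=1-0.3s/y$ in (5). After rearranging,
$$\Big(W-\frac s2\Big)\frac d2\ge(W+2y-0.6s)(\mu_0-\mu)+\frac{s(1-y)}y\,(0.05y-0.04s).$$
The last term is nonnegative. Writing $W'=W-s/2$, we obtain
$$\mu\ge\mu_0-\rho d,\qquad \rho:=\frac{W'}{2(W'+2y-0.1s)}. \tag{12}$$
By (1) and Lemma 7,
$$0.56<W'\le0.6932-0.15s,\qquad \rho>0.1,\qquad 0<\mu_0<0.2,\qquad H\ge0.4,$$
and $\chi_0:=\mu_0/H_0\le0.3863-0.55s$.

*A numerical inequality.* We claim that
$$\rho<\frac16-\frac3{16}(\chi_0-q)_+^2. \tag{13}$$
By Lemma 7, the point $(s,q)$ lies in the quadrilateral with vertices $(0,0)$, $(0,\frac19)$, $(0.26,0.19)$, $(0.26,0)$. At these vertices the concave function
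$$0.3068-1.6932q+0.1s-1.515\,(0.3863-0.55s-q)_+^2$$
exceeds $0.08$, $0.003$, $0.006$ and $0.24$, respectively. It is therefore positive throughout the quadrilateral. Consequently
$$\frac16-\rho\ge\frac{y-0.6932+0.1s}{3(0.6932+2y)}\ge\frac{0.3068-1.6932q+0.1s}{3\cdot2.6932}>\frac3{16}(\chi_0-q)_+^2 .$$

*Interpolation.* For $0\le\tau\le1$ let
$$\mu(\tau)=\mu_0-\tau\rho d,\qquad u(\tau)=u_0-\tau d,\qquad H(\tau)=H_0-\tau\delta .$$
Since $h$ is convex, $h(u(\tau))\le H(\tau)$.

We check that $\chi:=\mu(\tau)/H(\tau)-2\delta/d$ is at most $(\chi_0-q)_+$. First, $d\le u_0+u_y=(1+y)(y-s)/y$, so $2\delta/d\ge q$. If $\rho d\ge\chi_0\delta$, then $\mu(\tau)/H(\tau)\le\chi_0$, and the bound follows. Otherwise $2\delta/d>2\rho/\chi_0>\frac12>\mu(\tau)/H(\tau)$, and so $\chi<0$.

Fix $\xi$, and write $\theta=\theta_{u(\tau)}$, $z=H(\tau)\theta$ and $L=L(z)$. By (8), $-d\theta/d\tau\ge d\cdot\theta L/(2H(\tau))$. Using $\mu(\tau)<H(\tau)$, then (7) and (13),
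$$\frac1{\theta d}\cdot\frac d{d\tau}\ln\Phi_{\mu(\tau),H(\tau)}(\theta)\ \ge\ -\rho+\frac L2(\coth z-\chi)\ \ge\ -\rho+\frac16+\frac{L^2}3-\frac{\chi L}2\ \ge\ -\rho+\frac16-\frac3{16}\chi_+^2\ >\ 0 .$$
The function $\Phi_{\mu(1),H}$ is decreasing. So (6) and (12) give
$$\Phi_{\mu,H}(K^{-1}(\xi))\ge\Phi_{\mu(1),H}(\theta_u)>\Phi_{\mu_0,H_0}(\theta_{u_0}).$$
By (11), taking expectations contradicts Lemma 6. This proves Proposition 3 and Theorem 2. ∎

## 3. Estimates for disjoint pairs

In this section $p>0$ is small and $1\le a,b\le4pN$. Functions on $\binom{[N]}a$ and $\binom{[N]}b$ take values in $[0,1]$. Means and inner products use the uniform measure.

For $h$ on $\binom{[N]}b$, write
$$\bar h=\mathbb Eh,\qquad h_i=\mathbb E[h(B)\mid i\in B],\qquad V(h)=\frac bN\sum_i(h_i-\bar h)^2 .$$
For $A\in\binom{[N]}a$, let $Th(A)$ be the mean of $h$ over the $b$-sets disjoint from $A$.

We use the standard orthogonal decomposition into levels; see [8]. Level $j$ is spanned by the products $\prod_{l\le j}(\mathbf 1_{i_l\in B}-\mathbf 1_{i_l'\in B})$ with distinct indices. The operator $T$ multiplies each such polynomial by $(-1)^j(b)_j/(N-a)_j$. Its singular value on level $j$ is thus
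$$\sqrt{\frac{(a)_j(b)_j}{(N-a)_j(N-b)_j}} .$$
The level-one part of $h$ is $\frac{N-1}{N-b}\sum_{i\in B}(h_i-\bar h)$. In particular, $V(h)\le\operatorname{Var}h$.

**Lemma 8.**

1. $\|Th-\bar h\|_2^2=O(p^2)\operatorname{Var}h$.
2. *If $a=b$, then $\langle h,Th\rangle\ge\bar h^2-\frac a{N-a}\bar h$ and $\langle h,Th\rangle=\bar h^2-\frac aNV(h)+O(p^2\bar h)$.*
3. *With $z=\sqrt{\bar g\bar h}$, we have $\langle g,Th\rangle\le z^2+O\big(pz^2\ln(1/z)+p^2z\big)\le2z^2+O(p^2z)$.*

*Proof.* Parts 1 and 2 follow directly from the decomposition. It also gives
$$\langle g,Th\rangle=\bar g\bar h-\frac{ab(N-1)}{N(N-a)(N-b)}\sum_i(g_i-\bar g)(h_i-\bar h)+O(p^2z). \tag{14}$$
Assume $z>0$. Let $\ell_i=g_i/\bar g$ and $\varphi(x)=x\ln x-x+1$. The $\ell_i$ have mean $1$. By the inequalities of Jensen and Maclaurin,
$$\exp\Big(\frac aN\sum_i\varphi(\ell_i)\Big)\le\mathbb E\Big[\frac{g(A)}{\bar g}\prod_{i\in A}\ell_i\Big]\le\frac1{\bar g}.$$
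The corresponding bound holds for $h$.

Next, $(1-x)(x'-1)\le\varphi(x)+\varphi(x')$ for all $x,x'\ge0$. By symmetry it suffices to take $x=1-\theta$ with $0\le\theta\le1$. Then $\theta(x'-1)\le\varphi(x')+e^\theta-1-\theta$, and $e^\theta-1-\theta\le\varphi(1-\theta)$ by comparing power series.

Inserting these bounds in (14) gives the first inequality of part 3. For the second, treat $z\ge p^2$ and $z<p^2$ separately. ∎

We also use Hoeffding's comparison theorem [10, Theorem 4]. For a continuous convex function of a sample sum, the expectation under sampling without replacement is at most the expectation under sampling with replacement.

**Lemma 9.** *Let $h,h'$ be functions on $\binom{[N]}b$ with $h_i\le\kappa+h_i'$ for all $i$, where $\kappa\ge0$. Then*
$$V(h)\le\kappa\bar h+\overline{h'}+(3+\kappa)\bar h^{17/16}.$$

*Proof.* Put $\eta=\bar h$ and $I=\{i:|h_i-\eta|>\eta^{1/8}\}$. Since $V(h)\le\eta$, we have $b|I|/N\le\eta^{3/4}$. Because $|B\cap I|\le1+\binom{|B\cap I|}2$, every function $f$ satisfies
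$$\frac bN\sum_{i\in I}f_i\le\bar f+\eta^{3/2}.$$
For $i\in I$ we have $(h_i-\eta)^2\le h_i^2\le\kappa h_i+h_i'$. So $I$ contributes at most $\kappa\eta+\overline{h'}+(1+\kappa)\eta^{3/2}$ to $V(h)$.

Let $V_0\le\eta$ be the remaining contribution. Put $x_i=(h_i-\eta)\mathbf 1_{i\notin I}$, and let $S$ be $\sum_{i\in B}x_i$ minus its mean. Hoeffding's theorem gives $\mathbb ES^4\le3V_0^2+4\eta^{1/4}V_0\le7\eta^{5/4}$. By Hölder's inequality,
$$V_0=\mathbb E[hS]\le\eta^{3/4}\|S\|_4\le2\eta^{17/16}. \qquad\blacksquare$$

**Lemma 10.** *Fix $c>0$ and let $p\to0$. Let $h$ be a function on $\binom{[N]}b$ with $\bar h=o(p^2)$. Let $x$ be a function on $\binom{[N]}a$ such that $x\ge cp$ and $Th\ge cx^2$ wherever $x>0$. Then $\bar x=O(p\bar h)$.*

*Proof.* The indicator $g$ of $\{x>0\}$ has $\bar g\le\bar x/(cp)$. By Lemma 8(3),
$$c^2p\,\bar x\le\langle g,Th\rangle\le o(p)\,\bar x+O(p^{3/2})\sqrt{\bar x\bar h}.$$
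Rearranging gives the claim. ∎

## 4. Local optimality of the lexicographic order

A family is *shifted* if it is closed under replacing an element of a member by a smaller element outside that member. From now on $p=k/n$.

**Proposition 11.** *Consider a sequence of shifted families $\mathcal F\subseteq\binom{[n]}k$ of size $m$, with $k\ge3$, $p\to0$ and $m/\binom nk\to\frac12$. If $|\mathcal F\triangle\mathcal L(m)|=o\big(\binom nk\big)$, then eventually $\operatorname{dp}(\mathcal F)\ge\operatorname{dp}(\mathcal L(m))$.*

*Proof.* Suppose instead that $\operatorname{dp}(\mathcal F)<\operatorname{dp}(\mathcal L(m))$ along a subsequence.

Let $\mathcal U_r$ be the family of $k$-sets meeting $[r]$, and choose $r$ with $|\mathcal U_r|\le m<|\mathcal U_{r+1}|$. Put
$$v=r+1,\quad Z=[n]\setminus[r+1],\quad N=|Z|,\quad D=\binom N{k-1},\quad \Delta=\binom{N-k}{k-1},\quad \beta=D\Big/\binom{n-1}{k-1}.$$
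Then $(N/n)^k\to\frac12$, $r=\Theta(1/p)$ and $kr/N=w_k+o(1)$. Using (1), eventually
$$\frac{kr}{N-2k}<1,\qquad \frac{(k-1)r}{N-2k}<0.7,\qquad \beta\ge\frac12-o(1),\qquad \frac{\Delta}{\binom{n-k}k}\sim p\beta=\frac D{\binom nk}. \tag{15}$$

Define
$$\mathcal P=\mathcal F\setminus\mathcal U_{r+1},\qquad \mathcal G=\mathcal U_r\setminus\mathcal F,\qquad \mathcal M=\Big\{Y\in\tbinom Z{k-1}:Y\cup\{v\}\in\mathcal F\Big\}.$$
Both $\mathcal P$ and $\mathcal G$ have density $o(1)$. For a set $U$, let $\gamma(U)$ be the density of $\mathcal M$ in $\binom{Z\setminus U}{k-1}$, and let $\gamma=\gamma(\emptyset)$.

An *edge* is a disjoint pair $(P,G)\in\mathcal P\times\mathcal G$. Let $e$ be the number of edges.

**Step 1: a budget.** A $k$-set with $j$ elements in $[r]$ is disjoint from exactly $\tau-\sum_{i=1}^j\binom{N-k+i}{k-1}$ members of $\mathcal U_r$, where $\tau$ does not depend on the set. Also
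$$\operatorname{dp}(\mathcal L(m))=\operatorname{dp}(\mathcal U_r)+\tau(m-|\mathcal U_r|).$$
If such a set avoids $v$, it is disjoint from $\gamma(\cdot)\binom{N-k+j}{k-1}$ of the sets $Y\cup\{v\}$ with $Y\in\mathcal M$.

For $P\in\mathcal P$ and $G\in\mathcal G$, define the nonnegative costs
$$c(P)=\gamma(P)\Delta,\qquad c(G)=\big(|G\cap[r]|-\gamma(G)\mathbf 1_{v\notin G}\big)\Delta .$$
Expanding $\operatorname{dp}(\mathcal F)$ around $\mathcal U_r$ gives $\operatorname{dp}(\mathcal F)-\operatorname{dp}(\mathcal L(m))\ge B-e$, where
$$B=\sum_{P}c(P)+\sum_Gc(G)+\operatorname{dp}(\mathcal P)+\operatorname{dp}(\mathcal G).$$
Hence $B<e$. We shall reach a contradiction by charging the edges to the terms of $B$.

**Step 2: $B=o(D\Delta)$.** Let $\mathcal G'=\{G\in\mathcal G:|G\cap[r]|\ge2\}$. Write $|\mathcal P|=aD$, $|\mathcal G|=bD$ and $|\mathcal G'|=b'D$. The choice of $r$ gives $|a-b|\le1$.

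For a random $k$-set $F$, Lemma 8(1), applied conditionally on $|F\cap Z|$, gives $\mathbb E(\gamma(F)-\gamma)^2=O(p^2)$. By Cauchy–Schwarz,
$$\frac{\sum c(P)+\sum c(G)}{D\Delta}\ge\gamma a+(1-\gamma)b+b'-o(1+b). \tag{16}$$

Let $h,g,g'$ be the indicators of $\mathcal P,\mathcal G,\mathcal G'$ on $\binom{[n]}k$. Their conditional means satisfy the following bounds.

- Shiftedness gives $h_i\le\gamma\beta$ for all $i$.
- For $i>r$, counting the sets that meet $[r]$ exactly once gives $g_i\le0.7\beta+g_i'$, by (15).
- For $i\le r$, shiftedness gives $g_i\le(1-\gamma)\beta+g_v$. It also gives $g_v\le g_z$ for every $z\in Z$, so $g_v=o(1)$.

Put $\kappa=\max(0.7,1-\gamma)$. Lemmas 8 and 9 yield
$$\frac{\langle h,Th\rangle}{(p\beta)^2}\ge a^2-\gamma a-o(a),\qquad \frac{\langle g,Tg\rangle}{(p\beta)^2}\ge b^2-\kappa b-\frac{b'}\beta-o(b),\qquad \frac{\langle g,Th\rangle}{(p\beta)^2}\le ab+o(a+b).$$
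Up to one common factor $1+o(1)$, the left sides equal $2\operatorname{dp}(\mathcal P)$, $2\operatorname{dp}(\mathcal G)$ and $e$, each divided by $D\Delta$. So $B<e$, (15) and (16) imply
$$(a-b)^2+\gamma(a-b)+(2-\gamma-\kappa)b\le o(1+b).$$
Since $2-\gamma-\kappa\ge0.3$, both $a$ and $b$ are bounded. Moreover, every limit point of $(a,b,\gamma)$ satisfies $a\le b\le\frac56$.

By (16) and $B<e$, such a limit point also satisfies $a\le\gamma a+(1-\gamma)b\le ab$. Hence $a\to0$, and $B<e=o(D\Delta)$.

**Step 3: three estimates.** Fix $\varepsilon=0.01$. Call $G\in\mathcal G$ *simple* if $|G\cap[r+1]|=1$. In that case $c(G)=(1-\gamma(G))\Delta$. Call an edge simple if its $G$ is simple.

**(a)** *All but $O(pB)$ simple edges satisfy $|\gamma(P)-\gamma(G)|\le2\varepsilon$.*

Fix $P$, and apply Lemma 8(1) to $\mathcal M$ on the ground set $Z\setminus P$. By Chebyshev's inequality, the number of simple edges at $P$ with $|\gamma(P\cup G)-\gamma(P)|>\varepsilon$ is at most
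$$r\Delta\cdot O(p^2)\gamma(P)=O(p)\,c(P).$$
Likewise, the number of edges at a simple $G$ with $|\gamma(P\cup G)-\gamma(G)|>\varepsilon$ is at most
$$\binom{N-k+1}k\, O(p^2)(1-\gamma(G))=O(p)\,c(G).$$
Summing over $P$ and $G$ proves (a).

**(b)** *At most $0.11\sum c(G)+O(pB)$ simple edges have $\gamma(G)\le3\varepsilon$.*

If such a $G$ lies in at most $10\varepsilon\Delta$ edges, then it lies in at most $0.11\,c(G)$ edges.

For the others, define a function $x$ on $\binom Z{k-1}$. If $\gamma(Y)\le3\varepsilon$ and more than $10\varepsilon\Delta$ members of $\mathcal P$ avoid $Y$, let $x(Y)$ be the density of $\mathcal P$ in $\binom{Z\setminus Y}k$. Otherwise let $x(Y)=0$.

For $U\in\binom Z{2k}$, let $f(U)$ be the probability that a random splitting of $U$ into two $k$-sets gives two members of $\mathcal P$. By Step 2,
$$\bar f=O\big(p^2\operatorname{dp}(\mathcal P)/(D\Delta)\big)=o(p^2).$$

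Suppose $x=x(Y)>0$. Then $x>10\varepsilon p'$, where $p'=k/(N-k+1)$. By shiftedness, deleting any element from a member of $\mathcal P$ gives a member of $\mathcal M$. So on $Z\setminus Y$, all the conditional means $(\mathbf 1_{\mathcal P})_i$ are at most $4\varepsilon$. Lemmas 8(2) and 9 give
$$Tf(Y)\ge x^2-p'\big(4\varepsilon x+4x^{17/16}\big)-O(p^2x)\ge x^2/2 .$$
By Lemma 10, $\bar x=O(p\bar f)$. The remaining edges therefore number at most $rD\binom{N-k+1}k\bar x=O(p)\operatorname{dp}(\mathcal P)$.

**(c)** *At most $0.83\sum c(P)+O(pB)$ simple edges have $\gamma(P)\ge1-3\varepsilon$.*

If such a $P$ lies in at most $0.8\Delta$ simple edges, then it lies in at most $0.83\,c(P)$ of them. For each other such $P$, let $x(P)$ be its number of simple edges divided by $r\Delta$. Put $x=0$ elsewhere on $\binom Zk$.

For $U\in\binom Z{2k-2}$, split $U$ randomly into $(k-1)$-sets $Y,Y'$, and choose $i,j\in[r]$ independently and uniformly. Let $f(U)$ be the probability that $i\ne j$ and that both $Y\cup\{i\}$ and $Y'\cup\{j\}$ lie in $\mathcal G$. Then
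$$\bar f\le2\operatorname{dp}(\mathcal G)/(r^2D\Delta)=o(p^2).$$

Suppose $x=x(P)>0$, so that $x>0.8/r$. On $\binom{Z\setminus P}{k-1}$, let $g^{(i)}$ be the indicator of $\{Y:Y\cup\{i\}\in\mathcal G\}$. By shiftedness these sets $Y$ are not in $\mathcal M$, so each $g^{(i)}$ has mean at most $3\varepsilon$. The average $\tilde g$ of the $g^{(i)}$ has mean $x$. By Lemma 8(2) and (15),
$$Tf(P)=\langle\tilde g,T\tilde g\rangle-\frac1{r^2}\sum_i\langle g^{(i)},Tg^{(i)}\rangle\ge x^2-\frac{0.7+4\varepsilon}r\,x\ge\frac{x^2}{20}.$$
By Lemma 10, the remaining edges number $\binom Nk r\Delta\,\bar x=O(p)\operatorname{dp}(\mathcal G)$.

**Step 4: counting all edges.** Call a member of $\mathcal P\cup\mathcal G$ *poor* if its cost is less than $\varepsilon\Delta$, and *rich* otherwise.

*Edges with both ends rich.* There are $O(B/\Delta)=o(D)$ rich sets, so they have density $o(p)$. By Lemma 8(2), they span at most $o(p)\binom{n-k}k\cdot O(B/\Delta)=o(1)B$ edges.

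*Edges with $G$ poor.* A poor $G$ is simple and has $\gamma(G)>1-\varepsilon$. By (a) and (c), there are at most $0.83\sum c(P)+o(1)B$ such edges.

*Edges with $P$ poor.* Fix $P$, and let $e_j$ count its edges with $|G\cap[r+1]|=j$. For $j\ge2$, replace a non-minimal element of $G\cap[r+1]$ by an element of $Z\setminus(P\cup G)$. By shiftedness, the result is again in $\mathcal G$. Double counting gives
$$(j-1)(N-2k)\,e_j\le kr\,e_{j-1}.$$
So $\sum_je_j\le3e_1$ by (15). By (a) and (b), at most $0.33\sum c(G)+o(1)B$ edges have $P$ poor.

Altogether $e\le(0.83+o(1))B$, which contradicts $B<e$. ∎

## 5. Proof of Theorem 1

The case $k=1$ is trivial and $k=2$ is the theorem of [2], so let $k\ge3$. For a family of density $\alpha$ with indicator $h$, put
$$\pi(\mathcal F)=\frac{2\operatorname{dp}(\mathcal F)}{\binom nk\binom{n-k}k}=\langle h,Th\rangle=\alpha^2-pV(h)+O(p^2). \tag{17}$$

### Preliminaries

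The quantity $\pi-\alpha^2$ is unchanged when $\mathcal F$ is replaced by $\binom{[n]}k\setminus\mathcal F$. So taking complements and reversing the ground set preserves optimality. It also preserves shiftedness and exchanges lexicographic with colexicographic segments.

Some optimal family is shifted, because the usual $(i,j)$-shift does not increase $\operatorname{dp}$. To see this, group the $k$-sets into orbits under the transposition $(i\,j)$. Only pairs of orbits $\{A+i,A+j\}$, $\{A'+i,A'+j\}$ with $A\cap A'=\emptyset$ can change their contribution, and shifting minimises it.

Next we evaluate the two candidates. Let $\omega(z)=kz^2(z^{-1/k}-1)$. On $[\frac15,1]$, this function and its first two derivatives are bounded uniformly in $k$.

Suppose the clique $\binom{[n-r]}k$ has density $z\ge\frac15$. Then $r=O(1/p)$ and $\ln z=k\ln(1-r/n)+O(p)$. Its value of $\pi$ is
$$z^2\prod_{i=0}^{k-1}\Big(1-\frac{kr}{(n-r-i)(n-k-i)}\Big)=z^2-p\,\omega(z)+O(p^2).$$
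Consecutive cliques differ in density by $O(p)$, and $\operatorname{dp}(\mathcal C(m))$ is linear in $m$ between them. Hence
$$\pi(\mathcal C(m))=\alpha^2-p\,\omega(\alpha)+O(p^2),\qquad \pi(\mathcal L(m))=\alpha^2-p\,\omega(1-\alpha)+O(p^2), \tag{18}$$
for $\alpha\ge\frac14$ and for $\alpha\le\frac34$, respectively. Note that
$$\omega(\tfrac12)=w_k/4,\qquad \omega'(\tfrac12)=w_k-\tfrac12(1+s_k)>0.06 .$$

### Densities near one half

We claim there is an absolute $\varepsilon_0>0$ such that $\mathcal L(m)$ or $\mathcal C(m)$ is optimal whenever $p\le\varepsilon_0$ and $|\alpha-\frac12|\le\varepsilon_0$.

If not, there is a sequence of shifted optimal families $\mathcal F$, with $p\to0$ and $\alpha\to\frac12$, that beat both segments. We may assume that $k$ is constant or tends to infinity.

Put $x_i=2(h_i-\alpha)$. Let $X=x_I$ with $I$ uniform in $[n]$, and let $S$ be a sum of $k$ independent copies of $X$. By (17) and (18),
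$$1\ge\operatorname{Var}S=4V(h)\ge w_k-o(1).$$
Let $t$ be a median of $S$, so that $|t|\le1$. For a uniformly random $k$-set $F$, Hoeffding's theorem gives
$$\operatorname{Var}S=\mathbb E\Big[(2h(F)-1)\sum_{i\in F}x_i\Big]\le\mathbb E\Big|\sum_{i\in F}x_i-t\Big|+|2\alpha-1|\le\mathbb E|S-t|+o(1).$$
Thus $\Psi(S)\ge w_k-o(1)$.

Since $|X|\le2$, we may assume that the measures $kx^2\,\mathbb P(X\in dx)$ converge weakly. For constant $k$ we may also assume that $X$ converges in law. Then $S$ converges in law, together with its variance, to a member of $\mathcal S_k$ or $\mathcal S_\infty$. In the second case, characteristic functions show that the limiting measure is $g\delta_0+x^2\nu$, where $g$ and $\nu$ are the Gaussian variance and Lévy measure of the limit.

The limit maximises $\Psi$, so Proposition 3 applies. After complementing and reversing if necessary, the limiting measure is a point mass at $1$, together with a point mass at $-s_k$ when $k$ is constant. Its mass at $1$ is $k(1-2^{-1/k})$ for constant $k$, and $\ln2$ otherwise.

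The $h_i$ are nonincreasing. So there is $r$ with $(1-r/n)^k\to\frac12$ and $h_i=1-o(1)$ uniformly for $i\le r$. The family $\mathcal U_r$ has density $\frac12+o(1)$. The family $\mathcal U_r\setminus\mathcal F$ has density at most
$$p\sum_{i\le r}(1-h_i)=o(1).$$
It follows that $|\mathcal F\triangle\mathcal L(m)|=o\big(\binom nk\big)$. This contradicts Proposition 11 and proves the claim.

Decrease $\varepsilon_0$ so that $\omega'\ge0.05$ on $[\frac12-\varepsilon_0,\frac12+\varepsilon_0]$. By (18), there is an absolute constant $C_1$ such that $\mathcal L(m)$ is optimal whenever
$$p\le\varepsilon_0\quad\text{and}\quad\tfrac12-\varepsilon_0\le\alpha\le\tfrac12-C_1p. \tag{19}$$

### All other densities

Let $C=2(C_1+1)/\varepsilon_0$ and $n\ge Ck$. Suppose that some family of density less than $\frac12-\varepsilon_0$ beats the lexicographic segment of its size. We run the full-star reduction of [6] backwards.

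Add a new smallest element to the ground set, and add all $k$-sets containing it to the family. This raises $\operatorname{dp}$ by $m\binom{n-k}{k-1}$, whatever the family is. It also sends lexicographic segments to lexicographic segments. So the new family still beats the lexicographic segment.

On repeating this step, $k/n$ decreases and the density tends to $1$ in increments of at most $\varepsilon_0/2$. At some stage the density lies in $[\frac12-\varepsilon_0,\frac12-\frac{\varepsilon_0}2]$. This contradicts (19).

Hence $\mathcal L(m)$ is optimal for all $\alpha\le\frac12-C_1p$. By complementation, $\mathcal C(m)$ is optimal for all $\alpha\ge\frac12+C_1p$. The claim covers the densities in between. This proves Theorem 1. ∎

Combining Theorem 1 with (17) and (18) also extends the degree form of the Ahlswede–Katona theorem.

**Corollary 12.** *Let $k\ge3$ and $n\ge Ck$. Among $k$-uniform hypergraphs on $[n]$ of density $\alpha$, the maximum sum of squared vertex degrees is*
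$$n\binom{n-1}{k-1}^2\Big(\alpha^2-z^2+z^{2-1/k}+O(1/n)\Big),\qquad z=\max(\alpha,1-\alpha),$$
*with an absolute implied constant.*
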